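\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}

\begin{document}
\title[Koba-Nielsen Amplitudes on the Mass Shell]{Poles and Zeros of Koba-Nielsen String Amplitudes on the Mass Shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polar divisor of the $N$-point Koba-Nielsen amplitude on the variety of on-shell momenta, with exact multiplicities, for every $N\ge4$, every space-time dimension $D\ge2$ and every local field. For $D\ge3$ all candidate poles occur, and they are simple with one exception. For $D=2$ two families of candidates cancel, and over $\C$ there are poles of order three or four. We also prove that for $N\ge5$ and $D\ge3$ the amplitude vanishes on no algebraic hypersurface. In particular, it is not a product of gamma factors.
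\end{abstract}
\maketitle

\section{Introduction}

Tree-level string amplitudes make sense over any local field $\K$, and they have been studied in this generality since the 1980s, see \cite{BF}. Take $N\ge4$ and $D\ge2$, and equip $\C^D$ with the Minkowski bilinear form. The Koba-Nielsen amplitude of $N$ tachyons with momenta $k_1,\dots,k_N\in\C^D$ is given formally by
\begin{equation}\label{amp}
A_N(k)=\int_{\K^{N-3}}\ \prod_{1\le i<j\le N-1}|x_i-x_j|^{k_i\cdot k_j}\,dx_2\cdots dx_{N-2}.
\end{equation}
Here $x_1=0$, $x_{N-1}=1$, and $|\cdot|$ is the modulus of $\K$, so that $|x|=x\bar x$ for $\K=\C$. The momenta are required to lie on the \emph{mass shell}
\[
X=\Big\{k\in(\C^D)^N;\ \sum_ik_i=0,\quad k_i^2=2\text{ for all }i\Big\}.
\]

Bocardo-Gaspar, Veys and Z\'u\~niga-Galindo \cite[Theorem 7.1]{BVZ} proved in characteristic zero that \eqref{amp} converges on an open set of \emph{unconstrained} momenta and continues meromorphically, with poles contained in an explicit list. (Their parameter $l$ is our $D-1$.) This does not say that the amplitude can be restricted to $X$. They ask in \cite[Section 7.3]{BVZ} whether $X$ has any point outside the polar locus. They find such points for $N\le D$, and for $\K=\R$, $D\ge3$ when $N\le10$ or $N-1$ is prime.

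In this article we work directly on $X$ and replace the list of possible poles by the exact polar divisor. Put $k_J=\sum_{j\in J}k_j$. The \emph{candidate divisors} are the components of the hypersurfaces of $X$ on which some $k_J^2/2-1$, with $2\le|J|\le N-2$, is a pole of the Euler factor of $\K$. For $(N,D)\neq(4,2)$, Theorem \ref{poles} shows that $A_N$ is meromorphic on $X$ and has a simple pole along each candidate, with exactly four kinds of exceptions. Two are cancellations in dimension two. The other two occur for $\K=\C$ along divisors $k_i+k_j=0$, where the order is two, three or four.

The case $(N,D)=(4,2)$ is settled in Section \ref{four}. As a result, the above question has a positive answer, even with real momenta, unless $(N,D,\K)=(4,2,\C)$.

We then consider the zeros. Those of $A_4$ lie on algebraic hypersurfaces, by the formula of Veneziano and its analogues. Theorem \ref{zeros} shows that for $N\ge5$ and $D\ge3$ no component of the zero divisor of $A_N$ is algebraic. In this range we therefore know the order of $A_N$ along \emph{every} algebraic hypersurface of $X$. We do not know whether the statement on zeros holds for $D=2$.

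\section{Discussion of the results}

Earlier rigorous work on the poles treats the exponents $k_i\cdot k_j$ as independent variables. Besides \cite{BVZ}, see \cite{BGZ} for non-Archimedean fields and \cite{BD,Su} for Archimedean ones. The closest result is due to Veys and Z\'u\~niga-Galindo \cite{VZ}. It implies, for $\K=\R$, that all the hyperplanes bounding the convergence domain are true poles.

For fixed $D$ and large $N$, however, Gram relations confine the $N(N-3)/2$ exponents to a variety of dimension less than $ND$. A nonzero residue may vanish there, and several polar hyperplanes may cut out the same divisor. Both things actually happen.

The residue formulas of Section \ref{zeta} are the classical factorization of dual amplitudes, see \cite{BH,AFR,BC} for recent accounts. The mechanisms behind our exceptions are also known in physics. The six-point cancellation is the one found in sine-Gordon tree amplitudes, see \cite{Do} and \cite[Section 2.2]{GMSVZ}, and we use the light-cone coordinates of those works. The massless poles cancel by a Ward identity, and the coefficient of the triple pole is Weinberg's soft factor \cite{We}. What we add is the complete classification, including the proof that nothing else cancels.

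The zeros studied in \cite{ACDFH,HZZZ} are defined, for $N\ge5$, by two or more linear conditions on the exponents. Theorem \ref{zeros} shows that, for the amplitude \eqref{amp}, one polynomial condition never suffices. Its proof uses the bending of polygons, in the sense of Kapovich and Millson \cite{KM}, together with a ramification argument of the kind used by Eisenstein and Schur to prove irreducibility.

\section{Koba-Nielsen Local Zeta Functions and their Residues}\label{zeta}

Let $\K$ be a local field of any characteristic. Its Euler factor $L$ and the set $\PP$ of poles of $L$ are
\[
\begin{array}{lll}
L(\alpha)=\Gamma(\alpha/2),&\PP=\{0,-2,-4,\dots\}&\text{if }\K=\R,\\
L(\alpha)=\Gamma(\alpha),&\PP=\{0,-1,-2,\dots\}&\text{if }\K=\C,\\
L(\alpha)=(1-q^{-\alpha})^{-1},&\PP=\frac{2\pi i}{\log q}\Z&\text{if $\K$ has residue field }\mathbb F_q.
\end{array}
\]
In the first two cases we put $d=[\K:\R]$. The letter $c$ denotes nonzero constants. A \emph{general} point is one outside countably many proper analytic subsets.

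Let $\mathcal S_N$ be the affine space of symmetric arrays $(s_{ij})_{i\ne j}$ with $\sum_{j\ne i}s_{ij}=-2$ for all $i$. Let $Z_N(s)$ be the integral \eqref{amp} with $s_{ij}$ in place of $k_i\cdot k_j$, and put $Z_3=1$. This is the Koba-Nielsen local zeta function of \cite{BVZ}. The row conditions say that its integrand is a density on the moduli space $M_{0,N}(\K)$, independent of which three points are placed at $0,1,\infty$.

A \emph{channel} is a subset $J\subset\{1,\dots,N\}$ with $2\le|J|\le N-2$, identified with its complement $J^c$. We set
\[
\alpha_J=|J|-1+\sum_{i<j,\ i,j\in J}s_{ij}=\alpha_{J^c},
\]
and call $J$ \emph{polar} at $s$ if $\alpha_J(s)\in\PP$. Two channels $I,J$ are \emph{compatible} if $I$ or $I^c$ is contained in $J$ or in $J^c$.

For $J=\{1,\dots,m\}$, put $x_i=ty_i$ for $i\in J$ and $x_j=1/w_j$ for $j\notin J$, with $y_1=w_N=0$ and $y_m=w_{m+1}=1$. The density becomes
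\begin{equation}\label{chart}
|t|^{\alpha_J-1}\prod_{i\in J,\,j\notin J}|1-ty_iw_j|^{s_{ij}}\ \Phi(y)\Phi'(w)\,dt\,dy\,dw,
\end{equation}
where $\Phi=\prod_{i<i'}|y_i-y_{i'}|^{s_{ii'}}$ and $\Phi'=\prod_{j<j'}|w_j-w_{j'}|^{s_{jj'}}$.

We use two standard facts. First, the compactification $\overline M_{0,N}$ is smooth and projective over $\Z$. Its boundary has normal crossings, and its components are indexed by the channels. A family $T$ of them has a common point exactly when its members are pairwise compatible, and suitable cross-ratios $t_J$, $J\in T$, are then local equations \cite{Kn,Ke}. By \eqref{chart}, the density is locally $\prod_{J\in T}|t_J|^{\alpha_J-1}$ times a smooth (or locally constant) density that is entire in $s$. Multiplying it by powers of cross-ratios shows that the $\alpha_J$, $J\in T$, have independent linear parts, and so do any two distinct $\alpha_J$.

Second, for a test function $\varphi$, the quotient $L(\alpha)^{-1}\int\varphi(t)|t|^{\alpha-1}dt$ is entire \cite{Ta}. For non-Archimedean $\K$, the residue of the integral at any $\lambda\in\PP$ is $c\varphi(0)$. For $\K=\R$, resp.\ $\C$, the residue at $\lambda=-n$ is $c$ times the Taylor coefficient of $t^n$, resp.\ $t^n\bar t^n$, in $\varphi$.

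The integral $Z_N$ thus converges when all $\operatorname{Re}\alpha_J>0$, for instance near $s_{ij}=-2/(N-1)$, and a partition of unity continues it to $\mathcal S_N$. For Archimedean $\K$, the same procedure regularizes the integral of the density times a function that is smooth up to poles along the boundary. The result is holomorphic where no $\alpha_J$ is an integer. Stokes' formula holds for these integrals, since it holds in each chart when the $\operatorname{Re}\alpha_J$, $J\in T$, are large. All integrals below are regularized in this way.

\begin{proposition}\label{local}
{\rm(i)} Near any $s^0\in\mathcal S_N$ we have
\begin{equation}\label{form}
Z_N=\sum_T h_T\prod_{J\in T}\big(\alpha_J-\alpha_J(s^0)\big)^{-1},
\end{equation}
where the $h_T$ are holomorphic and $T$ runs over the families of pairwise compatible channels that are polar at $s^0$. For $\lambda\in\PP$, the residue
\[
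R_{J,\lambda}=\big((\alpha_J-\lambda)Z_N\big)\big|_{\alpha_J=\lambda}
\]
has the same form, involving only channels $I\neq J$ compatible with $J$.

{\rm(ii)} Let $u_n(y,w)$ be the coefficient of $t^n$ in $\prod(1-ty_iw_j)^{s_{ij}}$. Then
\begin{equation}\label{res}
R_{J,\lambda}=c\iint U\,\Phi(y)\Phi'(w)\,dy\,dw.
\end{equation}
Here $U=1$ for non-Archimedean $\K$. For $\lambda=-n$, we have $U=u_n(y,w)$ if $\K=\R$, and $U=u_n(y,w)u_n(\bar y,\bar w)$ if $\K=\C$.
\end{proposition}

\begin{proof}
For (i), apply the second fact to each variable $t_J$ in each chart. For (ii), fix a chart and take $\operatorname{Re}\alpha_I$ large for its channels $I\ne J$. The residue of its contribution is then obtained from the Taylor expansion in $t$ of \eqref{chart} multiplied by the cut-off function. Continue in $s$ and add; the cut-off functions sum to $1$.
\end{proof}

To \emph{merge} particles means to replace them by one particle, adding their exponents (or their momenta). Formula \eqref{res} has the following consequences.

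\smallskip
\noindent(R1) $R_{J,0}=c\,Z_{m+1}Z_{N-m+1}$, where $J^c$ is merged in the first factor and $J$ in the second.

\noindent(R2) Let $I$ be a pair properly contained in $J$ or $J^c$. The residue of $R_{J,\lambda}$ along $\alpha_I=0$ is $c$ times the function $R_{J,\lambda}$ for $N-1$ particles, with $I$ merged. This is the residue of \eqref{res} where two of the $y_i$, or two of the $w_j$, collide.

\noindent(R3) For $N=4$, the residue $R_{12,\lambda}$ is a nonzero constant if $\K$ is non-Archimedean. Otherwise $R_{12,-n}=c\binom{s_{23}}n^d$.

\noindent(R4) For $N=5$ and Archimedean $\K$, put $\alpha=\alpha_{34}$, $\beta=\alpha_{35}$. Then $R_{12,-n}=c\,g^d\int|w|^{\alpha-1}|1-w|^{\beta-1}dw$, where
\begin{equation}\label{g}
g=\sum_{j=0}^n\binom{s_{25}}{n-j}\binom{s_{23}}j\frac{(\alpha)_j}{(\alpha+\beta)_j}
\end{equation}
and $(\alpha)_j$ is the rising factorial. Indeed, take $(w_3,w_4,w_5)=(w,0,1)$. By Stokes' formula, inserting $w^j$ multiplies the integral by $(\alpha)_j/(\alpha+\beta)_j$, and the same holds independently for $\bar w^j$.

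\smallskip
Finally, we recall the classical beta integral \cite{GGP,BF}:
\begin{equation}\label{beta}
Z_4=c\prod_{j=2}^4\frac{L(\alpha_{1j})}{L(1-\alpha_{1j})},\qquad \alpha_{12}+\alpha_{13}+\alpha_{14}=1.
\end{equation}

\section{Koba-Nielsen Amplitudes on the Mass Shell}

\subsection{The mass shell}
Let $Q=\{k\in\C^D;\ k^2=2\}$, and put
\[
F_m(p)=\{(k_1,\dots,k_m)\in Q^m;\ k_1+\dots+k_m=p\},
\]
so that $X=F_N(0)$. The sum map $Q^m\to\C^D$ is a submersion except at \emph{collinear} tuples, where all $k_i=\pm k_1$.

The points of $F_2(p)$ are the pairs $p/2\pm r$ with $r\cdot p=0$ and $r^2=2-p^2/4$. Thus $F_2(0)\cong Q$, while for $p\ne0$ the set $F_2(p)$ is empty or has dimension $D-2$. If $p^2\ne0,8$, it consists of two points for $D=2$, and it is a smooth irreducible quadric for $D\ge3$.

For $D=2$ we use coordinates in which $(u,v)\cdot(u',v')=uv'+u'v$, and write $k_i=(a_i,a_i^{-1})$. Then
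\begin{equation}\label{lc}
\begin{split}
\tfrac12(k_1+k_2)^2&=\frac{(a_1+a_2)^2}{a_1a_2},\\
\tfrac12(k_1+k_2+k_3)^2-1&=\frac{(a_1+a_2)(a_1+a_3)(a_2+a_3)}{a_1a_2a_3}.
\end{split}
\end{equation}
We put $\omega=e^{2\pi i/3}$.

\begin{lemma}\label{irr}
For $m\ge3$, the variety $F_m(p)$ has pure dimension $m(D-1)-D$. It is irreducible, and its projection to any $m-2$ factors is dominant, except in the following cases with $D=2$.

{\rm(a)} If $m=3$, $p^2=2$, or if $m=4$, $p=0$, it is the union of the three loci $k_i+k_j=0$, $i<j\le3$.

{\rm(b)} If $m=3$, $p=0$, it consists of the two curves $(a_1:a_2:a_3)=(1:\omega^{\pm1}:\omega^{\mp1})$.
\end{lemma}

\begin{proof}
Cases (a) and (b) follow from \eqref{lc}, so we exclude them. Every component has dimension at least $m(D-1)-D$. Project to $(k_3,\dots,k_m)\in Q^{m-2}$. The fibres are $F_2(p')$, where $p'=p-k_3-\dots-k_m$. The locus $p'=0$ is $F_{m-2}(p)$. It has codimension at least two in $Q^{m-2}$, directly for $m=3,4$ and by induction for $m\ge5$. By the fibre dimensions given above, every component is dominant and has the stated dimension.

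For $D\ge3$ the general fibre is irreducible, and we are done. For $D=2$ write $p'=(u,v)$. Then $a_1,a_2$ are the roots of $z^2-uz+u/v$, with discriminant $uv(uv-4)/v^2$. We have $uv=(u_0-a_3)(v_0-a_3^{-1})$, where $(u_0,v_0)=p'+k_3$. Outside (a) and (b), general $k_4,\dots,k_m$ give $(u_0,v_0)\ne0$ and $u_0v_0\neq1$. Then $uv$ has a simple zero as a function of $a_3\in\C^\times$, so the discriminant is not a square.
\end{proof}

\begin{lemma}\label{nonconst}
Let $m\ge3$, exclude cases {\rm(a)} and {\rm(b)}, and take $\emptyset\ne I\subsetneq\{1,\dots,m\}$ and $v\in\C^D$. Then $(k_I+v)^2$ is nonconstant on $F_m(p)$, unless $|I|=1$ and $v=0$, or $|I|=m-1$ and $v=-p$.
\end{lemma}

\begin{proof}
The function $(k+v)^2$ is constant on $Q$ only if $v=0$. If $|I|\le m-2$, the $k_i$, $i\in I$, are independent general points of $Q$. If $|I|=m-1$, then $k_I=p-k$ with $k$ general in $Q$.
\end{proof}

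Suppose $(N,D)\ne(4,2)$. Then $X$ is an irreducible complete intersection. Its singular points are collinear, so they have codimension at least two, and $X$ is normal. The map $s_{ij}=k_i\cdot k_j$ sends $X$ to $\mathcal S_N$, and
\[
\alpha_J=\tfrac12k_J^2-1
\]
is nonconstant on $X$ by Lemma \ref{nonconst}. Hence the pull-back $A_N$ of $Z_N$ is meromorphic on $X$.

\subsection{The main theorems}
Recall that a candidate divisor is an irreducible component of $\{\alpha_J=\lambda\}\subset X$, for a channel $J$ and $\lambda\in\PP$. We call it \emph{forward} if some $k_i+k_j$ vanishes on it.

\begin{theorem}\label{poles}
Let $\K$ be any local field, $N\ge4$, $D\ge2$ and $(N,D)\ne(4,2)$. The amplitude $A_N$ is meromorphic on the normal variety $X$, and holomorphic outside the candidate divisors. It has a pole of order exactly one along every candidate divisor $Y$, apart from the following cases.

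{\rm(i)} If $D=3$, $N=4$, $\K=\C$ and $Y$ is forward, the pole has order two.

{\rm(ii)} If $D=2$, $\K=\C$ and $Y$ is forward, the pole has order three for $N\neq6$ and order four for $N=6$.

{\rm(iii)} If $D=2$, $N=6$, $\K\neq\C$ and $Y$ is forward, there is no pole.

{\rm(iv)} If $D=2$, $\K=\C$ and $Y$ is a non-forward component of some $\{k_J^2=0\}$, there is no pole.
\end{theorem}

\begin{theorem}\label{zeros}
Let $\K$ be any local field, $N\ge5$ and $D\ge3$. Then $A_N$ does not vanish identically on any algebraic hypersurface of $X$.
\end{theorem}

\section{Determination of the Poles}

We begin with a remark valid for all $N$. Let $Y$ be a component of $\{\alpha_J=\lambda\}$, $\lambda\in\PP$, on which $k_J\not\equiv0$. Put $m=|J|$ and $m'=N-m$. The fibres of $k_J:Y\to\{p^2=2+2\lambda\}$ have dimension at least $N(D-1)-2D$. So, through a general point, $Y$ contains a whole irreducible component
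\begin{equation}\label{W}
W\subset F_m(p)\times F_{m'}(-p),\qquad p\ne0,\quad p^2=2+2\lambda.
\end{equation}
At a general point of $W$, neither group of vectors is collinear. For a group of two this holds because $p\neq0$ and $p^2\ne8$. For a larger group, the collinear points of $F_m(p)$ are finite in number. Hence $k_J:X\to\C^D$ is a submersion there, and \emph{$\alpha_J-\lambda$ vanishes to order one along $Y$}.

\subsection{Example: $N=4$}\label{four}
Let $D\ge3$, $J=\{1,2\}$ and $k_J\not\equiv0$ on $Y$. On $W$ we have $k_1=p/2+r$, $k_3=-p/2+r'$ and $\alpha_{13}=1-p^2/4+r\cdot r'$. This is nonconstant unless $D=3$ and $p^2=0$. When it is nonconstant, \eqref{beta} gives a simple pole.

For the other cases put $p_j=k_1+k_j$. This identifies $X$ with the set of mutually orthogonal triples $(p_2,p_3,p_4)$ with $\sum p_j^2=8$.

Suppose $D=3$ and $p^2=0$, so that $\K=\C$. Then $r\cdot r'=\pm2$, and we may assume $(\alpha_{13},\alpha_{14})=(-1,3)$ on $Y$. In the plane $p_4^\perp$ write $p_2=(u,v)$ and $p_3=\kappa(u,-v)$. The functions $u,v,\kappa$ are part of a coordinate system in which $Y=\{v=0\}$, and
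\[
\alpha_{12}+1=uv,\qquad\alpha_{13}+1=-\kappa^2uv,\qquad\alpha_{14}-3=(\kappa^2-1)uv.
\]
Two factors of \eqref{beta} have a simple pole and the third has a simple zero. The pole is again simple.

The locus $p_2=0$ is $Q\times Q$, which is a divisor only for $D=3$. On it $\alpha_{12}=-1$ and $\alpha_{13}$ is nonconstant, so it is a candidate only for $\K=\C$. Nearby, $p_2$ is $\varepsilon$ times a unit normal to $p_3,p_4$, where $\varepsilon$ is a local equation of the divisor. Thus $\alpha_{12}+1=\varepsilon^2/2$, which proves (i).

Finally let $D=2$. Then $X$ has three components, permuted by symmetry. On $\{k_1+k_2=0\}$, the $\alpha_{1j}$ are $-1$ and $1\pm\sigma$, where $\sigma=k_1\cdot k_3$. For $\K=\C$ the amplitude is identically infinite, by (R3). For $\K\ne\C$ it equals
\begin{equation}\label{B}
B(\sigma)=c\,\frac{L(1+\sigma)L(1-\sigma)}{L(\sigma)L(-\sigma)},
\end{equation}
which has simple poles exactly where $1+\sigma$ or $1-\sigma$ lies in $\PP$.

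\subsection{Case $N\ge5$, $Y$ not forward}\label{nonfw}
Here $k_J\not\equiv0$ on $Y$, because for $m,m'\ge3$ the locus $k_J=0$ has codimension $D$. Moreover, no factor of \eqref{W} is one of the exceptions in Lemma \ref{irr}. In this subsection $W$ denotes any component \eqref{W} with this last property.

\begin{lemma}\label{alone}
For each channel $I\ne J$, the function $\alpha_I$ is nonconstant on $W$.
\end{lemma}

\begin{proof}
If $I\subsetneq J$ or $I\subsetneq J^c$, apply Lemma \ref{nonconst} with $v=0$. If $I$ is incompatible with $J$, we may assume $m\ge3$. Apply that lemma to $I\cap J$ and $v=k_{I\setminus J}$. Both $v$ and $-p-v$ are sums over nonempty proper subsets of $J^c$. Such a sum lies in $Q$ or has nonconstant square, so it is nonzero at a general point.
\end{proof}

Consequently $A_N$ has a simple pole along $Y$ if $R_{J,\lambda}\not\equiv0$ on $W$, and no pole if $R_{J,\lambda}$ vanishes on all these $W$. To prove nonvanishing we reverse the operation of merging.

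Call a tuple of points of $Q$ \emph{free} if $k_j$ and $k_S$ are linearly independent whenever $S\neq\emptyset$ and $j\notin S$. To \emph{split} an entry $k$ means to replace it by a pair $(k',k'')\in F_2(k)$.

\begin{lemma}\label{split}
Let $D\ge3$ and let $(k_1,\dots,k_h,k)$ be free. For $\emptyset\ne S\subset\{1,\dots,h\}$, the functions $(k_S+k')^2$ and $(k_S+k'')^2$ are nonconstant on $F_2(k)$. A general splitting of $k$ gives a free tuple.
\end{lemma}

\begin{proof}
The vector $k'$ runs over an irreducible quadric spanning the affine hyperplane $k\cdot k'=1$. Since $k_S\notin\C k$, the first claim follows. A failure of freeness would mean, up to exchanging $k'$ and $k''$, that $k_S+k'\in\C k_j$, or $k'\in\C k_S$, or $k'\in\C(k_S+k)$, where $S$ may be empty. Each condition confines $k'$ to a line, and the quadric is not contained in a line.
\end{proof}

\begin{proposition}\label{nonvan}
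The residue $R_{J,\lambda}$ vanishes identically on $W$ if and only if $D=2$ and $\lambda=-1$.
\end{proposition}

\begin{proof}
\textbf{(1)} Let $D\ge3$ and $\lambda\ne0$. Start from four vectors $(k,\tilde k;-\tilde k,-k)$ with $(k,\tilde k)\in F_2(p)$. If $m$ or $m'$ equals $2$, take the corresponding pair in the component prescribed by $W$. Both pairs are free. The four-point residue is nonzero by (R3), since $s_{23}=-2$.

Successive general splittings on both sides give a point of $W$. By Lemma \ref{split}, the polar channels $I\ne J$ compatible with $J$ at this point are just the sets of descendants of the vectors that were split, and they have $\alpha_I=0$. So $R_{J,\lambda}\prod_I\alpha_I$ is holomorphic there. By (R2), its value is $c$ times the four-point residue. Hence $R_{J,\lambda}\not\equiv0$ on $W$.

\textbf{(2)} Let $D=2$ and $\lambda\neq0,-1$. We use induction on $N$, starting at $N=4$. There $k_3=-k_2$ or $k_3=-k_1$, so $s_{23}\in\{-2,1-\lambda\}$, and the residue is nonzero by (R3).

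Now assume $m\ge3$. Take a general point $(k_1,\dots,k_{m-2},k)$ of $F_{m-1}(p)$ and a general point of the second factor of $W$. Split $k=(a,a^{-1})$ into the vectors $k',k''$ with first coordinates $-\omega a$, $-\omega^2a$. By (R2) and the induction hypothesis, it suffices to show that no channel in $J$ that separates $k'$ from $k''$ is polar. By symmetry, consider
\[
k_I=k_S+k'=p-k_{S'}-k'',\qquad S\sqcup S'=\{1,\dots,m-2\},\quad S\neq\emptyset.
\]

If $|S'|\ge2$, then $k$ and the $k_i$, $i\in S$, are independent general points by Lemma \ref{irr}. So $\alpha_I$ is nonconstant. If $|S|\ge2$, the second expression gives the same conclusion. If $S=\{i\}$ and $|S'|=1$, then $\alpha_I$ is a nonconstant function of $a_i/a$, and this ratio is nonconstant by Lemma \ref{nonconst}.

There remains $m=3$. Then $a_1/a+a/a_1=\lambda-1$, and $1+k_1\cdot k'$, $1+k_1\cdot k''$ are the roots of
\[
z^2-(\lambda+1)z+(\lambda+1)(\lambda-2).
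\]
For real $\lambda\le-2$ the discriminant $3(\lambda+1)(3-\lambda)$ is negative. For $\lambda=i\mu$ and $z=iy$ with $\mu,y$ real, the polynomial has real part $-y^2+\mu y-\mu^2-2<0$. So no root lies in $\PP$.

\textbf{(3)} Let $\lambda=0$. By (R1), the residue is $cA_{m+1}A_{m'+1}$, where $A_3=1$. The factor $A_4$ does not occur when $D=2$. Each factor is a nonzero function, by (1), (2) and Section \ref{four}. Since $O(D,\C)$ is transitive on $Q$, it stays nonzero when its last momentum is fixed.

\textbf{(4)} Let $D=2$ and $\lambda=-1$, so that $\K=\C$. As $u_1=-\sum s_{ij}y_iw_j$, formula \eqref{res} reads
\[
R_{J,-1}=c\sum_{i,i'\in J}\ \sum_{j,j'\notin J}s_{ij}s_{i'j'}M_{ii'}M'_{jj'},
\]
where $M_{ii'}=\int y_i\bar y_{i'}\Phi\,dy$ and $M'_{jj'}=\int w_j\bar w_{j'}\Phi'\,dw$. These integrals are finite at a general point of $W$, by Lemma \ref{alone}. Direct differentiation gives
\[
\sum_{i=2}^{m-1}\frac{\partial}{\partial y_i}\big(y_i(y_i-1)\Phi\big)=\Big(\sum_{i\in J}(k_i\cdot p)\,y_i-\alpha_J-1\Big)\Phi.
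\]
Multiply by $\bar y_{i'}$ and integrate. Since $\alpha_J=-1$, the vector $\sum_iM_{ii'}k_i$ is orthogonal to $p$. So is $\sum_jM'_{jj'}k_j$. But $p$ is a nonzero null vector in a plane, so $p^\perp=\C p$ is isotropic. Hence $\sum_{i,j}s_{ij}M_{ii'}M'_{jj'}=0$ for all $i',j'$.
\end{proof}

\subsection{Case $N\ge5$, $N\ne6$, $Y$ forward}\label{fw}
For any $N\ge5$, the locus $\{k_1+k_2=0\}=Q\times F_{N-2}(0)$ has codimension $D-1$. So forward divisors exist only for $D=2$.

Let $Y$ be a component of this locus. At a general point of $Y$, the vectors $k_3,\dots,k_N$ are not collinear. Hence $a_1,a_2$ are part of a coordinate system on $X$, and $\varepsilon=(a_1+a_2)/a_1$ is a local equation of $Y$. Put $z_j=a_1/a_j$. By \eqref{lc},
\[
\alpha_{12}+1=-\varepsilon^2+O(\varepsilon^3),\qquad\alpha_{12j}=\varepsilon(z_j-z_j^{-1})+O(\varepsilon^2)\quad(j\ge3).
\]
For $N\ne6$, all other $\alpha_I$ are nonconstant on $Y$. This follows from Lemma \ref{nonconst}, and from varying $k_1$ when $I$ separates $1$ from $2$. The channels $\{1,2,j\}$ are pairwise incompatible.

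For $\K=\C$, formula \eqref{form}, (R1) and (R3) give
\[
(\varepsilon^3A_N)|_Y=c\,A_{N-2}(k_3,\dots,k_N)\sum_{j\ge3}\frac{(z_j+z_j^{-1})^2}{z_j-z_j^{-1}}.
\]
For $\K\ne\C$, the channel $\{1,2\}$ is not polar, and with $B$ as in \eqref{B} we get
\[
(\varepsilon A_N)|_Y=c\,A_{N-2}(k_3,\dots,k_N)\sum_{j\ge3}\frac{B(z_j+z_j^{-1})}{z_j-z_j^{-1}}.
\]

Fix $k_3,\dots,k_N$ with $A_{N-2}\ne0,\infty$ and $a_j/a_3\notin\R$ for all $j>3$. This is automatic for $N=5$, and holds on a dense open set for $N\ge7$. As a function of $a_1$, the first sum has a pole at $a_1=a_3$.

The poles of $B$ are unbounded and stay within a bounded distance of one real line through $0$. Choose $a_1$ large, with $z_3+z_3^{-1}$ one of these poles. The other $z_j+z_j^{-1}$ are then far from that line, so the second sum has a pole too. Neither sum is identically zero. The order is therefore three for $\K=\C$ and one otherwise.

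\subsection{Case $N=6$, $Y$ forward}\label{six}
By Lemma \ref{irr}(a), we may assume that $Y$ is given by $k_1+k_2=k_3+k_4=k_5+k_6=0$. With indices $\mu=1,2,3$ read modulo $3$, write the $\mu$-th pair as $p_\mu/2\pm r_\mu$. Local coordinates $(\theta_1,\theta_2,\theta_3,\varepsilon)$ on $X$, with $Y=\{\varepsilon=0\}$, are given by
\[
p_\mu=\varepsilon S_\mu(e^{\theta_\mu},-e^{-\theta_\mu}),\qquad r_\mu=(1+\varepsilon^2S_\mu^2/4)^{1/2}(e^{\theta_\mu},e^{-\theta_\mu}).
\]
Here $S_\mu$ and $C_\mu$ denote the hyperbolic sine and cosine of $\theta_{\mu+1}-\theta_{\mu-1}$.

The nine functions
\[
\sigma_\mu=p_\mu^2/2,\qquad\tau_\mu=r_\mu\cdot p_{\mu+1},\qquad\rho_\mu=r_{\mu+1}\cdot r_{\mu-1},
\]
expressed in the $s_{ij}$, are affine coordinates on $\mathcal S_6$. Put
\[
\delta_\mu=\tfrac12(\sigma_{\mu+1}+\sigma_{\mu-1}-\sigma_\mu),\qquad\eta_\mu=\rho_{\mu+1}\rho_{\mu-1},\qquad V=\sum_\mu\tau_\mu\rho_\mu.
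\]
The $\alpha_I$ that are constant on $Y$ are the $\sigma_\mu-1$, belonging to the three pairs, and the $\delta_\mu\pm\tau_\mu$, belonging to six triples. The triples are pairwise incompatible. Those with index $\mu$ are compatible with the pairs $\mu\pm1$ only. With $C=C_1C_2C_3$, the addition formulas give, as $\varepsilon\to0$,
\begin{equation}\label{values}
\begin{gathered}
\sigma_\mu=-\varepsilon^2S_\mu^2,\qquad\tau_\mu\sim-2\varepsilon S_{\mu+1}S_{\mu-1},\qquad\rho_\mu\sim2C_\mu,\\
\delta_\mu=\varepsilon^2C_\mu S_{\mu+1}S_{\mu-1},\qquad V\sim4\varepsilon(C-1).
\end{gathered}
\end{equation}

\textbf{(1)} Let $\K\ne\C$. Only the triples are polar, so the pole has order at most one. The substitution $\varepsilon\mapsto-\varepsilon$ is the permutation $(12)(34)(56)$ followed by $k\mapsto-k$. Hence $A_6$ is even in $\varepsilon$, and there is no pole.

\textbf{(2)} Let $\K=\C$. Give $\rho,\tau,\sigma$ the weights $0,1,2$, and expand \eqref{form} by weight, using $(\delta\pm\tau)^{-1}=\pm\tau^{-1}-\delta\tau^{-2}+\cdots$. The terms of weight at most $-4$ have the form
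\begin{equation}\label{weight}
\frac{\varphi}{\sigma_1\sigma_2\sigma_3}+\sum_\mu\frac1{\sigma_{\mu+1}\sigma_{\mu-1}}\Big(\frac{\varphi_\mu}{\tau_\mu}-\frac{2\delta_\mu\chi_\mu}{\tau_\mu^2}\Big),
\end{equation}
where $\varphi,\varphi_\mu,\chi_\mu$ do not depend on the $\sigma$'s. We determine them from the double residue $R=(\sigma_1\sigma_3Z_6)|_{\sigma_1=\sigma_3=0}$.

Take $x_{1,2}=z\pm t/2$, $x_3=0$, $x_4=\infty$, $x_{5,6}=1\pm t'/2$, and put $\beta_\pm=\pm\tau_2-\sigma_2/2$. Extracting the coefficient of $t\bar t\,t'\bar t'$ gives $R=c\int|z|^{\beta_-}|z-1|^{\sigma_2}f(z)f(\bar z)\,dz$, with
\[
f(z)=\frac{\rho_2}{(z-1)^2}+\Big(\frac{\rho_3+\tau_1/2}z-\frac{\tau_1}{z-1}\Big)\Big(\rho_1-\frac{\tau_3}2-\frac{\tau_3}{z-1}\Big).
\]
Let $\psi=1/(z(z-1))$. Stokes' formula allows the replacements
\[
\frac1z\to\frac{\sigma_2}{\beta_+}\psi,\qquad\frac1{z-1}\to-\frac{\beta_-}{\beta_+}\psi,\qquad\frac1{(z-1)^2}\to\frac{\beta_-}{1-\sigma_2}\psi,
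\]
and likewise in $\bar z$. They turn $f$ into $G\psi/\beta_+$, where $G=\sigma_2\eta_2-\tau_2V$ up to higher weight. By \eqref{beta}, the leading term of $\int|z|^{\beta_--1}|z-1|^{\sigma_2-1}dz$ is $c/\sigma_2$. Therefore
\[
R=c\,\frac{(\sigma_2\eta_2-\tau_2V)^2}{\sigma_2\tau_2^2}+(\text{terms of positive weight}).
\]

The double residue of \eqref{weight} is $\varphi/\sigma_2+\varphi_2/\tau_2+\sigma_2\chi_2/\tau_2^2$. Comparing powers of $\sigma_2$ and using cyclic symmetry, we find, with one constant $c$,
\[
\varphi=cV^2,\qquad\varphi_\mu=-2cV\eta_\mu,\qquad\chi_\mu=c\eta_\mu^2.
\]
Now insert \eqref{values} into \eqref{weight}. With $S=S_1S_2S_3$ we have $\sum_\mu S_\mu^3C_{\mu+1}C_{\mu-1}=(2C+1)S$, and hence
\[
(\varepsilon^4A_6)|_Y=c\,\frac{-16(C-1)^2+\big(16(C-1)-8C\big)(2C+1)}{S^2}=\frac{8c\,(C-4)}{S^2}.
\]
This is not identically zero, so the pole has order four.

\subsection{Proof of Theorem \ref{poles}, and real momenta}
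Holomorphy outside the candidates follows from \eqref{form}. Section \ref{four} treats $N=4$. For $N\ge5$, Proposition \ref{nonvan} treats the non-forward divisors and gives (iv). Sections \ref{fw} and \ref{six} treat the forward ones and give (ii) and (iii). \qed

\smallskip
The variety $X$ always has non-collinear real points. Indeed, in a Minkowski plane take distinct positive $a_3,\dots,a_N$. Since $(\sum_{j\ge3}a_j)(\sum_{j\ge3}a_j^{-1})>4$, the solutions $a_1,a_2$ are real. Near a non-collinear point, the real locus is totally real of maximal dimension. So, unless $(N,D,\K)=(4,2,\C)$, the amplitude is finite and real analytic on a dense open subset of the non-collinear real on-shell momenta.

\section{Zeros of the Amplitudes and Gamma Functions}

Let $N\ge5$ and $D\ge3$, and suppose that $A_N$ vanishes along an irreducible algebraic hypersurface $Y\subset X$. By Theorem \ref{poles}, $Y$ is not a candidate divisor. It is invariant under the connected group $SO(D,\C)$, because $A_N$ is. We will intersect $Y$ with polar divisors and reach a contradiction from the residues.

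\subsection{Choice of a channel}
For a pair $J$, let $\pi_J:X\to Q^{N-2}$ forget the two momenta in $J$. Call $J$ \emph{horizontal} if $\pi_J|_Y$ is dominant, and \emph{vertical} otherwise.

\begin{lemma}\label{pair}
There is a horizontal pair $J$ such that, for each channel $I$ incompatible with $J$, the function $\alpha_I|_Y$ is either constant or algebraically independent of $\alpha_J|_Y$.
\end{lemma}

\begin{proof}
Let $k$ be a general point of $Y$. Any two $k_i$ are linearly independent, since the loci $k_i=\pm k_j$ have codimension $D-1$. The kernel of $d\pi_{\{i,j\}}$ consists of the variations $\dot k_i=-\dot k_j\in\langle k_i,k_j\rangle^\perp$. If $\{i,j\}$ is vertical, this kernel lies in $T_kY$ by a dimension count. So any linear form $\sum\xi_i\cdot\dot k_i$ vanishing on $T_kY$ satisfies
\begin{equation}\label{vert}
\xi_i-\xi_j\in\langle k_i,k_j\rangle\quad\text{for every vertical pair }\{i,j\}.
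\end{equation}

\textbf{(1)} Suppose all pairs are vertical, and take such a form that is nonzero on $T_kX$. The lines $\xi_i+\C k_i$ meet pairwise, so they are concurrent or coplanar. If they were concurrent, the form would vanish on $T_kX$. Hence all $k_i$ lie in a plane.

A nondegenerate plane contains an $(N-2)$-dimensional family of points of $X$. A degenerate plane meets $Q$ in at most two parallel lines, so it contains a family of dimension at most $N-1$. Thus coplanar configurations have dimension at most $2(D-2)+N-2$. Their codimension in $X$ is at least $(N-3)(D-2)\ge2$, a contradiction. So some pair is horizontal.

\textbf{(2)} Suppose a horizontal pair $J=\{1,2\}$ fails the condition of the lemma for $I=\{1\}\cup S$, and write $I^c=\{2\}\cup S'$. Call $S,S'$ the \emph{blocks}. We claim:

\smallskip
$(*)$ \emph{If a block has at least two elements, then the pairs inside it are vertical, and the pairs with exactly one element in it are horizontal.}
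\smallskip

By symmetry, let the block be $S'$. The divisor $Y$ is a component of a hypersurface $H(\alpha_J,\alpha_I)=0$, with $H$ a polynomial. As $J$ is horizontal, $k_{S'}$ is a general vector, so $F_{|S'|}(k_{S'})$ is irreducible. Moving $(k_j)_{j\in S'}$ in this variety preserves $\alpha_J$ and $\alpha_I$, and therefore stays in $Y$. This proves the first assertion.

Next, $k_1,k_2,k_S$ are linearly independent. Indeed, their Gram determinant is a polynomial in $\alpha_J,\alpha_I,k_S^2,k_{S'}^2$, quadratic in $k_{S'}^2$ with a nonzero constant leading coefficient. On $Y$, the function $k_{S'}^2$ is transcendental over $\C(\alpha_J,k_S^2)$, while $\alpha_I$ is algebraic over this field.

On $T_kY$ we have $d\alpha_I=\kappa\,d\alpha_J$, where $\kappa\neq0$ depends only on $\alpha_J,\alpha_I$. The form $d\alpha_I-\kappa\,d\alpha_J$ has
\[
\xi_1=k_I-\kappa k_J,\quad\xi_2=-\kappa k_J,\quad\xi_i=k_I\ (i\in S),\quad\xi_j=0\ (j\in S').
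\]
Hence $\xi_i\notin\C k_i$ for every $i\notin S'$. When $i\in S$ and $|S|\ge2$, this uses that $k_i$ can be moved with $k_I$ fixed. For $j\in S'$, the motions of the block $S'$ take $k_j$ out of the plane $\langle k_i,\xi_i\rangle$. Then \eqref{vert} fails for $\{i,j\}$, which proves $(*)$.

\textbf{(3)} Since $N\ge5$, we may assume that $S'$ contains distinct elements $j,j'$. Take $i\in S$. By $(*)$, the pair $\{i,j\}$ is horizontal. Suppose it also fails the condition, and apply $(*)$ to its blocks. As $\{j,j'\}$ is vertical, the block containing $j'$ is $\{j'\}$. The other block then contains $1$ and $2$, so $J$ is vertical. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{zeros}}
Let $J=\{1,2\}$ be as in Lemma \ref{pair}. Fix a polynomial of degree $\Delta$ that vanishes on $Y$ but not on $X$. Take $\lambda\in\PP\setminus\{0,-1\}$ and $p$ with $p^2=2+2\lambda$. The variety $\mathcal B=F_{N-2}(-p)$ is irreducible. It is smooth, since $p^2$ is negative or non-real and so $\mathcal B$ has no collinear points.

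Let $Y'$ be the union of the components of $Y\cap(F_2(p)\times\mathcal B)$ that dominate $\mathcal B$. Under $SO(D,\C)$ they sweep out components of $Y\cap\{\alpha_J=\lambda\}$. For all but finitely many $\lambda$ the following two statements hold.

First, $Y'$ is a nonempty hypersurface of $F_2(p)\times\mathcal B$, whose general fibre over $\mathcal B$ has degree at most $2\Delta$. This is because $\pi_J(Y)$ contains a dense open set, and our polynomial does not vanish identically on $\{\alpha_J=\lambda\}$.

Second, no channel $I\ne J$ is polar at a general point of a component of $Y'$. For compatible $I$ this follows from Lemma \ref{nonconst}. If $\alpha_I$ is constant on $Y$, its value is not in $\PP$. In the remaining case, $(\alpha_J,\alpha_I):Y\to\C^2$ is dominant, and so it contracts only finitely many divisors to points.

At these general points $(\alpha_J-\lambda)A_N$ is holomorphic, and it vanishes on $Y$. Thus
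\begin{equation}\label{van}
R_{J,\lambda}=0\quad\text{on }Y'.
\end{equation}
For non-Archimedean $\K$, formula \eqref{res} shows that $R_{J,\lambda}$ is a function on $\mathcal B$ alone. Then \eqref{van} contradicts Proposition \ref{nonvan}.

Now let $\K$ be Archimedean. Take a large prime $\ell$, and put $n=\ell-3$ and $\lambda=-n$. Then $\lambda\in\PP$ and $p^2=8-2\ell$. We construct an algebraic number whose degree is at least $n$, but is also bounded independently of $\ell$.

\textbf{(1)} \emph{A five-point configuration.} Take $p,e_1,e_2$ along three coordinate axes, with $e_1^2=(\ell+6)/4$ and $e_2^2=-\ell^2/(4p^2)$. Their coordinates generate a number field of degree at most $8$. The vectors
\[
k_5=\frac{\ell-8}{2p^2}\,p+e_2,\qquad k_{3,4}=-\frac{p+k_5}2\pm e_1
\]
are linearly independent and form a point of $F_3(-p)$. At this point
\[
\alpha=\alpha_{34}=-\ell/2,\qquad\beta=\alpha_{35}=\alpha_{45}=2-\ell/4.
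\]
None of $\alpha,\beta,\alpha+\beta$ is an integer, so the beta integral in (R4) is finite and nonzero.

Let $\mathcal C\subset F_2(p)$ be the conic of pairs $k_{1,2}=p/2\pm r$ with $r\in\langle e_1,e_2\rangle$. In the coordinates $x=r\cdot e_1$, $y=r\cdot e_2$, we have on $\mathcal C$
\[
\frac{x^2}{e_1^2}+\frac{y^2}{e_2^2}=\frac\ell2,\qquad s_{25}=\frac\ell4-2-y,\qquad s_{23}=\frac{3\ell}8-1+\frac y2-x.
\]

\textbf{(2)} \emph{The zeros of $g$ on $\mathcal C$.} Let $\nu$ be an $\ell$-adic valuation of $\overline\Q$, with $\nu(\ell)=1$. At an algebraic point of $\mathcal C$, put $t=\max(0,-\nu(x))$. Since $\nu(e_1^2)=0$ and $\nu(e_2^2)=2$, we have $\nu(y)\ge1-t$. So $\nu(s_{25}+2)\ge1-t$. Also $\nu(s_{23})\ge-t$, with equality when $t>0$. For $1\le j\le n$, the numbers $j!$ and $(\alpha+\beta)_j$ are units, and $\nu((\alpha)_j)=1$.

If $t<1$, every $\binom{s_{25}}{n-j}$ is a unit. In \eqref{g}, the term $j=0$ then has valuation $0$. A term $j\ge1$ has valuation at least $1-jt$, with equality when $t>0$.

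If $t\ge1$, the term $j=n$ has valuation $1-nt$. The terms $1\le j<n$ have valuation at least $1+n-j-nt$, and the term $j=0$ has valuation at least $n-nt$.

Consequently $\nu(g)=0$ for $t<1/n$, and $\nu(g)=1-nt$ for $t>1/n$. Letting $t\to\infty$, we see that the part of $g$ of degree $n$ is nonzero at both points at infinity of $\mathcal C$. The zeros of $g$ on $\mathcal C$ are finite in number, hence algebraic. Each has $\nu(x)=-1/n$, so that
\begin{equation}\label{deg}
[\Q(x):\Q]\ge n.
\end{equation}

\textbf{(3)} \emph{Passage to $N$ points.} Let $E_0$ be a finitely generated field of definition of $Y$. Starting with $k_5$, split the last vector $N-5$ times, to obtain a point $b\in\mathcal B$. At each step choose a generic point of the quadric $F_2(k)$ over the field generated by $E_0$, $p$, $e_1$, $e_2$ and the previous choices. Let $E$ be the resulting field. The quadrics are geometrically irreducible, so these steps add no algebraic numbers. Hence
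\[
[E\cap\overline\Q:\Q]\le8\,[E_0\cap\overline\Q:\Q]<\infty.
\]

By Lemma \ref{split}, the polar channels $I\subsetneq J^c$ at $b$ are just the sets of descendants of split vectors. By Proposition \ref{local}, $\tilde R=R_{J,\lambda}\prod_I\alpha_I$ is a polynomial in $r$ of degree at most $dn$, whose coefficients are holomorphic near $b$. By (R2) and (R4), it equals $c\,g^d$ at $b$.

Let $\overline F$ be the projective closure of $F_2(p)$, and let $\overline{Y'}$ be the closure of $Y'$ in the smooth variety $\overline F\times\mathcal B$. By \eqref{van}, the homogenization of $\tilde R$ in degree $dn$ vanishes on $\overline{Y'}$ over a neighborhood of $b$. By step (2), the set
\[
\Sigma=\overline{Y'}\cap(\overline{\mathcal C}\times\{b\})
\]
is therefore finite and consists of zeros of $g$ on $\mathcal C$.

The degree of the line bundle $\mathcal O(\overline{Y'})$ on $\overline{\mathcal C}\times\{b'\}$ does not depend on $b'\in\mathcal B$. As $\overline{\mathcal C}$ is a plane section of $\overline F$, this is the degree of the general fibre of $Y'$. Hence $1\le|\Sigma|\le2\Delta$.

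The set $\Sigma$ is defined over $E$. So the coordinate $x$ of a point of $\Sigma$ has degree at most $2\Delta$ over $E$. Since $x$ is an algebraic number, its minimal polynomial over $E$ has coefficients in $E\cap\overline\Q$. Thus
\[
[\Q(x):\Q]\le16\Delta\,[E_0\cap\overline\Q:\Q].
\]
For large $\ell$ this contradicts \eqref{deg}. \qed

\subsection{Amplitudes and gamma functions}
Together, the two theorems show that \eqref{beta} has no analogue for five or more particles.

\begin{corollary}
Let $N\ge5$ and $D\ge3$. Then
\[
A_N=\mathcal E\prod_JL\big(\tfrac12k_J^2-1\big),
\]
where $J$ runs over the channels and $\mathcal E$ is holomorphic on $X$. The function $\mathcal E$ has zeros, but it vanishes on no algebraic hypersurface. In particular, $A_N$ is not a finite product of rational functions, zero-free holomorphic functions, and factors $\Gamma(f)^{\pm1}$ or $L(f)^{\pm1}$ with $f$ polynomial in the momenta.
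\end{corollary}

\begin{proof}
By \eqref{form}, $\mathcal E$ is holomorphic, and it vanishes wherever two incompatible channels are polar. This happens on the nonempty set $\{\alpha_{12}=\alpha_{13}=0\}$.

There are no forward divisors in this range. So, by Lemma \ref{alone} and the remark following \eqref{W}, the product of the Euler factors has a simple pole along each candidate divisor. Theorems \ref{poles} and \ref{zeros} now show that $\mathcal E$ vanishes on no algebraic hypersurface.

The divisor of $A_N$ therefore has a non-algebraic component. The divisor of a product of the stated kind has none.
\end{proof}

\end{document}
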